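\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\ni{\noindent}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\gc{\mathfrak{gc}}
\def\oc{\mathfrak{oc}}
\def\spc{\mathfrak{spc}}
\def\gl{\mathfrak{gl}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fP{\mathfrak{P}}
\def\fS{\mathfrak{S}}
\def\ob{\mathsf{b}}
\def\ocup{\mathsf{c}}
\def\ocap{\mathsf{d}}
\def\e{\varepsilon}
\def\Mat{{\rm Mat}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Ann{{\rm Ann}}
\def\Sym{{\rm Sym}}
\def\tr{{\rm tr}}
\def\QED{\hfill$\Box$\vskip8pt}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
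\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}{Example}

\begin{document}
\begin{center}
{\bf\Large Conformal modules of finite growth\\[4pt] over the classical Lie conformal algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{15pt}

\footnotesize
\ni{\bf Abstract.}
Finite conformal modules over the general conformal algebra $\gc_N$ are completely reducible over its annihilation algebra.
In 2003, Boyallian, Kac and Liberati asked whether this remains true for modules of finite growth.
We determine the whole category of conformal modules of finite growth over $\gc_N$ and over all its classical subalgebras
$\gc_{N,P}$, $\oc_{N,P}$ and $\spc_{N,P}$, assuming neither a grading nor a Virasoro element.
It is equivalent to an explicit category of representations of symmetric groups, linked by cups and caps that satisfy no zigzag relation.
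This shows exactly how complete reducibility fails and gives a semisimplicity criterion for all these modules.
As a special case, we obtain all finite conformal modules over the classical subalgebras.
\vspace{5pt}

\ni{\bf Key words:} general conformal algebra; conformal module; finite growth; complete reducibility; Schur--Weyl duality

\ni{\it Mathematics Subject Classification (2020):} 17B10; 17B65; 17B69; 16S32.

\small
\tableofcontents

\section{Introduction}

Lie conformal algebras were introduced by Kac \cite{K1} to encode the singular part of the operator product expansion.
The basic examples of infinite rank are the general conformal algebra $\gc_N$ and its {\it classical} subalgebras
$\gc_{N,P}$, $\oc_{N,P}$ and $\spc_{N,P}$ \cite{BKL1}, where $P$ is a polynomial matrix with $\det P\ne0$.
They include the conformal algebras underlying $W_{1+\infty}$ and $W_\infty$.

Weyl's theorem fails for conformal modules, even over finite simple conformal algebras \cite{CKW}.
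For finite modules over $\gc_N$ the failure is mild. Bakalov, Kac, Radul and Wakimoto showed that they are completely reducible over the annihilation algebra,
so that all extensions come from the action of $\partial$ (see \cite[Theorem~6.1]{K2}).
Recently, Su and Xia \cite{SX} characterized the semisimple ones by means of Virasoro elements, and asked for semisimplicity criteria over the classical subalgebras.

Finite modules form a small class, which does not contain the adjoint module and is not closed under tensor products.
A natural larger class consists of the modules of finite growth.
Boyallian, Kac and Liberati \cite{BKL2} classified the irreducible ones, in the setting of quasifinite highest weight modules,
over $\gc_N$ and over the infinite subalgebras of $\gc_1$ with a Virasoro element; see also \cite{BM}.
They left open whether complete reducibility over the annihilation algebra extends to finite growth.

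In this paper, we determine all conformal modules of finite growth, irreducible or not, over all classical algebras.
For $\gc_N$ the answer is as follows. A {\it diagram module} $Y$ assigns a vector space $Y(S)$ to each finite set $S$ whose elements are coloured $1$ or $2$.
It is functorial in bijections and vanishes on large sets. For two new elements $i,j$ of different colours, it has a {\it cup} and a {\it cap}
$$
\ocup_{ij}:Y(S)\to Y(S\sqcup\{i,j\}),\qquad \ocap_{ij}:Y(S\sqcup\{i,j\})\to Y(S),
$$
and the only relation is that operations with disjoint indices commute.
For the other classical algebras there is a third operation $\ob$, parametrized by the cokernel of $P$ (Definition~\ref{def-diagram}).
The action of $\partial$ is recorded by one more operator $\theta$, called a {\it shift}.

\vskip6pt
\ni{\bf Main Theorem.}
{\it Let $R$ be one of $\gc_{N,P}$, $\oc_{N,P}$, $\spc_{N,P}$.
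\begin{itemize}\parskip-2pt
\item[\rm(1)] The category of conformal $R$-modules of finite growth is equivalent to the category of pairs $(Y,\theta)$,
where $Y$ is a diagram module, $\theta$ is a shift of $Y$, and each $Y(S)$ is finitely generated over $\C[\theta]$.
\item[\rm(2)] The module attached to $(Y,\theta)$ is completely reducible over the annihilation algebra if and only if $\ob=\ocup=\ocap=0$.
It is semisimple as a conformal module if and only if, in addition, $\theta$ is diagonalizable.
\end{itemize}}

The module attached to $Y$ is constructed explicitly in Subsection~\ref{sec-wick}.
Thus the question of \cite{BKL2} has a negative answer, the simplest counterexample being the central extension of $\gc_N$, and the Main Theorem accounts for every counterexample.
For $\gc_N$, the category does not depend on $N$, and its extension quiver is given in Corollary~\ref{cor-ext}.
Finite modules involve only sets with at most one element, and Corollary~\ref{cor-finite} solves Problem~(I) of \cite{SX} for all classical subalgebras.

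The proof has two parts. First, we show that every module of finite growth is built from tensor modules.
Highest weight theory is not available, so we study a commutative algebra of zero modes instead.
The finitely supported functionals that occur here are analogous to the local functions of Petukhov and Sierra \cite{PS}.
Second, we show that the action extends by continuity to a Lie algebra of infinite matrices over $\C[[\hbar]]$.
This uses the homomorphism of Kac and Radul \cite{KR}, and adapts their extension argument to the ungraded case.
The passage from infinite matrices to diagrams follows the idea of currying of Sam and Snowden \cite{SS};
compare also the tensor modules of \cite{DPS}.

In Section~2, we fix notation and define diagram modules. Section~3 treats the zero modes, and Section~4 determines the composition factors.
The continuity theorem is proved in Section~5. Section~6 contains the proof of the Main Theorem and its consequences, and Section~7 lists some open problems.

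\section{Preliminaries}

The ground field is $\C$. We refer to \cite{K1} for the basic notions on conformal algebras.

\subsection{Classical conformal algebras}

Let $A$ be the algebra of $N\times N$ matrices over the Weyl algebra $\C\langle x,t\rangle$, $[t,x]=1$. It acts on $\C[x]^N$ with $t=d/dx$.
Let $*$ be the anti-involution that transposes matrices, fixes $t$, and sends $x$ to $-x$.
An element $g(\partial,x)$ of $\gc_N=\Mat_N[\partial,x]$ acts on $\C[x]^N$ by the series $g_\lambda=e^{\lambda t}g(-\lambda,x)$.
The coefficients of these series identify the annihilation algebra of $\gc_N$ with $A$.

\begin{exam}\rm
Let $P\in\Mat_N[x]$ and $\det P\ne0$. The subalgebra $\gc_{N,P}=\gc_NP(x)$ has annihilation algebra $AP$.
If $P^*=\e P$ with $\e=\pm1$, then the elements $g(\partial,x)P(x)$ with $g^T(\partial,-\partial-x)=-\e g(\partial,x)$
form the subalgebra $\oc_{N,P}$ (for $\e=1$) or $\spc_{N,P}$ (for $\e=-1$). Its annihilation algebra is $\{aP\mid a^*=-\e a\}$.
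\end{exam}

We treat all cases together, using the following notation.
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline
$R$ & $\cA$ & $\cO$ & $y$ & $\eta$\\
\hline
$\oc_{N,P}$, $\spc_{N,P}$ & $A$ & $\C[x]$ & $x^2$ & $x$\\
$\gc_{N,P}$ & $A\times A$ & $\C[x]\times\C[x]$ & $(x,-x)$ & $(1,-1)$\\
\hline
\end{tabular}
\end{center}
In the second row, we put $(a,b)^*=(b^*,a^*)$ and $\e=1$, embed $x$ and $t$ diagonally, and write $P$ for $(P,P^*)$.
The factors of $\cA$ are called {\it colours}. The {\it opposite} $\bar\imath$ of a colour $i$ is the other colour if there are two, and $i$ itself otherwise.
The even and odd parts of $\cO$ under $*$ are $\C[y]$ and $\eta\C[y]$. Put
$$
\cB=\cA P,\qquad \sigma(aP)=\e a^*P,\qquad \pi=1-\sigma .
$$
Then $\sigma$ is an anti-involution of $\cB$, with $\sigma(gw)=\sigma(w)g^*$ for $g\in\cO$.
In all cases the annihilation algebra of $R$ is $\cL=\pi(\cB)$. Let $U=U(\cL)$, with PBW filtration $U_r$.

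An $\cL$-module $M$ is {\it local} if $\pi(ae^{\lambda t}a'P)m$ is a polynomial in $\lambda$ for all $a,a'\in\cA$ and $m\in M$.
Each of these series is a $\C[\lambda]$-combination of $\lambda$-derivatives of series $r_\lambda$, $r\in R$.
Hence a conformal $R$-module is the same as a local $\cL$-module with an operator $\partial$ such that $[\partial,u]$ acts as $[x,u]$ for all $u\in\cL$.

\subsection{Finite growth and tensor modules}

Give $t^mx^n$ the {\it degree} $m+n$. Let $F_nU$ be spanned by the products of elements of $\cL$ of total degree at most $n$, each factor counting at least $1$.

\begin{defi}\rm
A conformal $R$-module $M$ has {\it finite growth} if it is generated by a finite-dimensional subspace $M_0$ such that
$\dim\sum_{i+j\le n}\partial^iF_jU\cdot M_0$ is bounded by a polynomial in $n$.
\end{defi}

This includes all finitely generated modules that are graded by conformal weight and have finite growth in the sense of \cite{BKL2}.

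Let $V=\cO^N=\bigoplus_iV_i$, decomposed by colour. For $\gc_N$, the two summands are the standard module and its conformal dual.
Let $\nu=(\nu^i)$ consist of one partition for each colour, and let $|\nu|$ be its total size.
The {\it tensor module} $T(\nu)=\bigotimes_iS_{\nu^i}(V_i)$, where $S_{\nu^i}$ is a Schur functor, is a local $\cL$-module.

\begin{lemm}\label{lem-dense}
The $\cL$-modules $T(\nu)$ are simple and pairwise non-isomorphic.
\end{lemm}

\ni{\it Proof.}\ \ By Schur--Weyl duality, it suffices to match a given $X\in\bigoplus_i\End\,V_i$ on a given finite-dimensional $W\subset V$ by an element of $\cL$.
By the density theorem, $X=aP$ on $W$ for some $a\in\cA$. Choose $m$ with $t^mPW=0$.
Since ${\rm ad}\,t$ is surjective, $\cA=({\rm ad}\,t)^{2m}\cA=t^m\cA+\cA t^m$. So we may take $a\in t^m\cA$. Then $a^*\in\cA t^m$, and $\pi(aP)=X$ on $W$.
\QED

\subsection{Diagram modules}

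On $\cK=\cO((x^{-1}))^N$ consider the non-degenerate bilinear form
\begin{equation}\label{form}
\langle k,l\rangle=\sum_i{\rm Res}\; k_{\bar\imath}(-x)^TP_i(x)\,l_i(x),\qquad \langle l,k\rangle=-\e\langle k,l\rangle,
\end{equation}
where Res is the coefficient of $x^{-1}$. The subspace $V$ is isotropic, and $V^\perp=P^{-1}V$.
Thus $E=P^{-1}V/V$ is a finite-dimensional coloured space with a non-degenerate form and a skew operator $x$. Note that $E=0$ for $\gc_N$.

\begin{defi}\label{def-diagram}\rm
A {\it diagram module} is a functor $Y$ from finite coloured sets and their bijections to vector spaces, vanishing on all large sets, with natural maps
$$
\ob_i(e):Y(S)\to Y(S\sqcup\{i\}),\qquad \ocup_{ij}:Y(S)\to Y(S\sqcup\{i,j\}),\qquad \ocap_{ij}:Y(S\sqcup\{i,j\})\to Y(S).
$$
Here $j$ and $e\in E$ have the colour opposite to that of $i$, and $\ob_i(e)$ is linear in $e$.
We require that $\ocup_{ij}=\e\,\ocup_{ji}$ and $\ocap_{ij}=-\e\,\ocap_{ji}$, and that any two operations with disjoint indices commute, except that
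\begin{equation}\label{bb}
\ob_i(e)\ob_j(e')-\ob_j(e')\ob_i(e)=\langle e,e'\rangle\,\ocup_{ij}.
\end{equation}
A {\it shift} of $Y$ is an endomorphism $\theta$ of the functor $Y$ that commutes with $\ocup$ and $\ocap$ and satisfies $[\theta,\ob_i(e)]=\ob_i(xe)$.
\end{defi}

After renaming indices, any product of operations can be rewritten so that all $\ob$'s and $\ocup$'s are applied first. Therefore
\begin{equation}\label{nilp}
\mbox{if $Y(S)=0$ for $|S|>n$, then all products of more than $2n$ operations vanish.}
\end{equation}

\section{The algebra of zero modes}

\subsection{The level of an ideal}

Fix a non-constant $q\in\C[y]$ that lies in $\Mat_N(\cO)P$. The elements $h_j=q\eta y^j$, $j\ge0$, span an abelian subalgebra $\fh\subset\cL$.
Writing $p_j$ for $h_j$ regarded in $U$, we put $\Lambda=U(\fh)=\C[p_0,p_1,\ldots]$.
Every element of $\Lambda$ is ad-locally nilpotent on $U$, and commutes with $\partial$.

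Let $\Sigma={\rm Spec}\,\cO$, with involution $s\mapsto s^*$. The fibres of $y$ are the pairs $\{s,s^*\}$.
Let $K\supset\C$ be an algebraically closed field. We regard a point $\chi:\Lambda\to K$ as the functional $y^j\mapsto\chi(p_j)$ on $K[y]$.
Its {\it rank} is the rank of the matrix $(\chi(p_{i+j}))$.
A point of finite rank is a finite sum of distributions, each supported at one point of the $y$-line, and its rank is the sum of their ranks.
For $s\in\Sigma(K)$, put $\delta_s(h)=h(s)$. Then $\delta_{s^*}=-\delta_s$, and $\delta_s$ has rank one unless $h_0(s)=0$, in which case $\delta_s=0$.

Put $\Theta_l=\det(p_{i+j})_{0\le i,j<l}$. If $\chi=\sum_{j=1}^ln_j\delta_{s_j}$ and $y_j=y(s_j)$, then
\begin{equation}\label{hankel}
\chi\big(\det(p_{a_i+j-1})_{i,j=1}^l\big)=\prod_jn_jh_0(s_j)\cdot\det(y_j^{a_i})\det(y_j^{i-1}).
\end{equation}
These values are the products of $\chi(\Theta_l)$ with the Schur polynomials in $y_1,\ldots,y_l$.

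On each colour of $\cB$, let $\alpha$ and $\beta$ denote left and right multiplication by $x$.
Then $\cB^{\otimes r}$ is a module over $\cC_r=(\bigoplus_{\rm colours}\C[\alpha,\beta])^{\otimes r}$.
A point of $\cC_r$ is a family of pairs $(\alpha_i,\beta_i)$ of points of $\Sigma$, the two points of a pair having the same colour. Put
$$
\mu_i=\alpha_i-\beta_i,\qquad \delta_S=\sum_{i\in S}(\delta_{\alpha_i}+\delta_{\beta_i^*}),\qquad
\Phi_r(w_1\otimes\cdots\otimes w_r)=\pi(w_1)\cdots\pi(w_r)\in U .
$$
The adjoint action of $\Lambda$ on the tensor factors in $S$ is given by $\delta_S:\Lambda\to\cC_r$, and $\Phi_r$ is ad-equivariant.
Since $\mu_i=-\partial/\partial t_i$, every non-zero polynomial in the $\mu_i$ is surjective on $\cB^{\otimes r}$.
The polynomials $h_j(\alpha)-h_j(\beta)$ have only finitely many common zeros off the diagonal, so their ideal contains a non-zero polynomial in $\alpha-\beta$. Hence $\cL=[\fh,\cL]$ is perfect.

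The {\it level} of an ideal $I\subset U$ is the supremum of the ranks of the points that vanish on $I\cap\Lambda$; it is $-1$ if $I=U$.
The level of a module is that of its annihilator.

\begin{lemm}\label{lem-level}
If $J=I\cap\Lambda$ is non-zero, then $I$ has finite level.
\end{lemm}

\ni{\it Proof.}\ \ For $g\in\eta\C[y]$ and $h\in\fh$, we have $[\pi(qgtq),h]=2q^2gh'\in\fh$.
These derivations of $\Lambda$ preserve $J$, and hence each minimal prime $\fp$ over $J$.
Fix $m$ with $J\cap\C[p_0,\ldots,p_m]\ne0$, and take a non-zero $f\in\fp\cap\C[p_0,\ldots,p_m]$ of least degree.
If $\chi$ is the generic point of $\fp$, then $h=\sum_j\chi(\partial f/\partial p_j)h_j$ is non-zero, and $\chi(q^2gh')=0$ for all $g$.
So $\chi$ vanishes on the non-zero ideal $qh'K[y]$, whose codimension is bounded in terms of $m$. The rank cannot increase under specialization.
\QED

\subsection{Finite growth implies finite level}

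\begin{prop}\label{prop-growth}
{\rm(1)} A conformal module $M$ of finite growth has finite level.

{\rm(2)} If an ideal $I$ has finite level, then $U=I+U_r$ for some $r$.
\end{prop}

\ni{\it Proof.}\ \ Put $K_m=\Ann_U(F_mU\cdot M_0)$ in case (1), and $K_m=I$ in case (2).
Let $N_m^r$ be the space of functionals on $\cB^{\otimes r}$ that vanish on $\Phi_r^{-1}(K_m+U_{r-1})$.
Since $K_m$ is a left ideal, fixing some of the arguments of an element of $N_m^r$ gives an element of some $N_m^{r'}$.
Since $K_{m+n}F_nU\subset K_m$, the adjoint action of a monomial of $\Lambda$ of degree at most $n$ maps $N_m^r$ into $N_{m+n}^r$.

We claim that $N_0^{4k}=0$ for large $k$. Suppose that $0\ne\phi\in N_0^{4k}$. We first note that
\begin{equation}\label{free}
\mbox{for $\psi\ne0$ in $(\cB^{\otimes r})^*$, the space $\C[\mu]_{\le n}\psi$ has dimension $\tbinom{n+r}{r}$ on tensors of degree $\le n+O(1)$.}
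\end{equation}
Indeed, for a suitable $t$-free tensor $w$, the power series $\psi(e^{\sum z_it_i}w)$ is non-zero, and $\mu_i$ multiplies it by $-z_i$.

Choose $g\in\cC_{4k}$ such that $g\phi$ has a prime annihilator $\fq$, and consider the generic point of $\fq$.
By \eqref{free}, the $\mu_i$ are algebraically independent at this point; in particular $\alpha_i\ne\beta_i$.
Call a point of $\Sigma$ good if it is a zero of $h_0$. From every other pair $\{s,s^*\}$, choose one good point at random.
For each $i$, both $\alpha_i$ and $\beta_i^*$ are good with probability at least $1/4$. So for some choice there is a set $S$ of $k$ such indices.
No cancellation occurs in $\delta_S$. Thus $\delta_S=\sum_{j=1}^ln_j\delta_{s_j}$ with $n_j>0$, with the $y_j=y(s_j)$ distinct, and with $h_0(s_j)\ne0$.
Moreover, all $\alpha_i,\beta_i$ with $i\in S$ are integral over $\C[y_1,\ldots,y_l]$. Hence $l\ge k$, and $c=\delta_S(\Theta_l)\notin\fq$ by \eqref{hankel}.

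In case (2), the adjoint action of $\Lambda$ on $U/I$ factors through $\Lambda/J\otimes\Lambda/J$, where $J=I\cap\Lambda$.
So $\Theta_l$ acts nilpotently as soon as $l$ exceeds twice the level. For large $k$ this gives $c^n\phi=0$ for some $n$, a contradiction.

In case (1), let $\dim F_nU\cdot M_0=O(n^d)$ and $k>2d$.
Modulo $\fq$, the variables $\alpha_i,\beta_i$ ($i\in S$) generate a finite module over the symmetric polynomials in $y_1,\ldots,y_l$.
By \eqref{hankel}, there are therefore fixed polynomials $g_j$ in these variables such that every element of $c\,\C[\mu_S]_{\le n}$
is congruent to $\sum_jg_j\delta_S(f_j)$, with $f_j\in\Lambda$ of degree $O(n)$.
Fix the arguments outside $S$ so that $cg\phi$ gives a non-zero functional $\psi$ on $\cB^{\otimes k}$.
Then $\C[\mu_S]_{\le n}\psi\subset\sum_ag_a'N^k_{O(n)}$ for finitely many fixed $g_a'\in\cC_k$.
The image of $F_nU$ in $U/K_m$ embeds in $\Hom(F_mU\cdot M_0,F_{m+n}U\cdot M_0)$.
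So on tensors of degree $O(n)$, the space $\sum_ag_a'N^k_{O(n)}$ has dimension $O(n^{2d})$. This contradicts \eqref{free}.

The claim gives $U=K_0+U_r$ with $r=4k-1$, which proves (2).
In case (1), it follows that $UM_0$ is a quotient of the $\Lambda$-module $U_r\otimes\Lambda M_0$, with the adjoint action on $U_r$.
On this module, the elements of $\Lambda$ of degree at most $n$ give a space of operators of polynomially bounded dimension.
Since $\Lambda$ grows faster than any polynomial, some non-zero element of $\Lambda$ kills $UM_0$, and hence $M=\C[\partial]UM_0$. Now apply Lemma~\ref{lem-level}.
\QED

\subsection{Generic points}

Let $\rho_k:U\to\cA^{\otimes k}$ send $u\in\cL$ to $\sum_i1\otimes\cdots\otimes u\otimes\cdots\otimes1$.
For a sequence $\tau$ of $k$ colours, let $\rho_\tau:U\to A^{\otimes k}$ be the corresponding component, and put $I_\tau={\rm Ker}\,\rho_\tau$.
The ideal $\fp_\tau=I_\tau\cap\Lambda$ is prime. Its generic point $\sum_i\delta_{x_i}$ has rank $k$ and transcendence degree $k$.
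Let $\cS_k$ be the complement in $\Lambda$ of the union of the $\fp_\tau$ with $\tau$ of length $k$.

\begin{prop}\label{prop-generic}
Let $I$ have level $k$, and let $\fp$ be a minimal prime over $J=I\cap\Lambda$ whose generic point has rank $k$.
Then $\fp=\fp_\tau$ for some $\tau$ of length $k$, and
$$
I_\tau=\{u\in U\mid ug\in I\mbox{ for some }g\in\Lambda\setminus\fp\}.
$$
\end{prop}

\ni{\it Proof.}\ \ The local ring $(\Lambda/J)_\fp$ has a nil maximal ideal, so it contains a coefficient field.
Extend scalars to the algebraic closure $K$ of this field. We get a local ring $\Lambda'$ with a nil maximal ideal and residue field $K$, flat over $\Lambda/J$.
Let $\tilde\chi:\Lambda\to\Lambda'$ and $\chi:\Lambda\to K$ be the natural maps. Put $W=(U/I)\otimes_\Lambda\Lambda'$ and $v=1\otimes1\ne0$.
In this proof, scalars in $\cL$, $\cA$ and $\cB$ are extended to $K$.

Let $Z$ be the set of $s\in\Sigma(K)$ such that $\chi-\delta_s$ has rank less than $k$.
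Thus $s\in Z$ if and only if $\delta_s$ is non-zero and is the component of $\chi$ at $y(s)$.
So $Z$ is finite, $Z\cap Z^*=\emptyset$, and $h_0$ has no zero on $Z$.
For $s\in Z$, let $V_s=K[t]^N$ be the simple $\cA$-module of the colour of $s$ on which $x$ acts as $s-d/dt$.

{\bf Claim 1.} The action of $\cL$ on $W$ extends to $\mathfrak l=\bigoplus_{s\in Z}\End\,V_s$.
Each vector is killed by all elements of $\mathfrak l$ that vanish on a suitable finite-dimensional subspace.

The map $\cB\otimes\Lambda'\to W$, $w\otimes a\mapsto\pi(w)va$, is killed by the ideal of $\Lambda'[\alpha,\beta]$
generated by the elements $(\tilde\chi+\delta_\alpha-\delta_\beta)(f)$, $f\in J$.
At a zero of this ideal, $\chi+\delta_\alpha-\delta_\beta$ has rank at most $k$.
Hence, apart from finitely many points, the zeros satisfy $\alpha=\beta$, $\beta\in Z$ or $\alpha\in Z^*$.
Let $g\in\cO\otimes K$ generate the ideal of $Z$. Then our ideal contains $c(\alpha-\beta)g^*(\alpha)^ng(\beta)^n$ for some $n$ and some polynomial $c\ne0$.
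As $c(\alpha-\beta)$ is surjective, $v$ is killed by $\cL(n)=\pi(g^{*n}\cB g^n)$.

Let $V_s[n]$ be the kernel of $g^n$ on $V_s$. Then $\cA/\cA g^n\cong\bigoplus_s\Hom(V_s[n],V_s)$, and $P$ is bijective on $V_s[n]$.
Since $g^*$ is bijective on $\cA/\cA g^n$, we have $g^{*n}\cA+\cA g^n=\cA$ and $g^{*n}\cA\cap\cA g^n=g^{*n}\cA g^n$.
The first equality shows, as in Lemma~\ref{lem-dense}, that $\cL\to\bigoplus_s\Hom(V_s[n],V_s)$ is onto. The second shows that its kernel is $\cL(n)$.
The vectors killed by some $\cL(n')$ form a submodule, which is thus $W$. Claim~1 follows by continuity.

{\bf Claim 2.} For $s\in Z$, the map $\End\,V_s\to\End\,W$ is a unital homomorphism of associative algebras.

Put $W_1=(Kv+\cL v)\Lambda'$ and $G=\Hom(V_s[n],V_s)$. The product of two elements of $\End\,V_s$, applied to $v$, gives a map $G\otimes G\otimes\Lambda'\to W/W_1$.
It is killed by $(\beta_1-s)^n$, by $(\beta_2-s)^n$, and by $(\tilde\chi+\delta_{\{1,2\}})(f)$ for $f\in J$.
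For general $\alpha_1,\alpha_2$, the point $\chi-2\delta_s+\delta_{\alpha_1}+\delta_{\alpha_2}$ has rank $k+2$.
So these elements generate an ideal containing a non-zero element of $K[\alpha_1,\alpha_2]$. That element is surjective on $G\otimes G$, so the map is zero.

Choose a basis of $V_s$, with matrix units $E_{ij}$, and a large $m$ such that $E_{ij}v=0$ for $j>m$. Let $a,b,c,d\le m<j<l$.
The operator $E_{jj}E_{ll}$ kills $W_1$ and fixes $E_{ja}E_{lb}v\in W_1$. Hence $E_{ja}E_{lb}v=0$.
Applying $E_{cj}$, we get $E_{ca}E_{lb}v=0$. Applying $E_{dl}$ to this, we get $E_{ca}E_{db}v=\delta_{ad}E_{cb}v$.
By continuity, $X(X'v)=(XX')v$ for all $X,X'\in\End\,V_s$. The vectors with this property form a submodule, so it holds on $W$.

Finally, choose $h\in\fh\otimes K$ equal to $1$ to high order at $s$, and vanishing to high order over the other points of the support of $\chi$.
The identity $1_s$ of $V_s$ acts as an idempotent, and $1_sv=v\tilde\chi(h)$ with $\chi(h)=1$. Hence $1_sv=v$. As $1_s$ is central, Claim~2 follows.

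Let $\tau$ list the colours of the points of $Z$. By Claim~2, $U$ acts on $W$ through $\rho_\tau$ and a unital action of the simple algebra $A^{\otimes|Z|}$.
So $\Ann\,W=I_\tau$ and $J\subset\fp_\tau\subset\fp$. By minimality $\fp=\fp_\tau$, and thus $|Z|=k$.
If $u\in I_\tau$, then $uv=0$, that is, $ug\in I$ for some $g\notin\fp$. The converse holds because $I\subset I_\tau$ and $\rho_\tau(g)$ is not a zero divisor.
\QED

By prime avoidance, Proposition~\ref{prop-generic} has the following consequences.

\begin{coro}\label{cor-generic}
Let $I$ have level at most $k$.

{\rm(1)} If $I$ meets $\cS_k$, then $I$ has level less than $k$.

{\rm(2)} For each $u\in{\rm Ker}\,\rho_k$ there is $g\in\cS_k$ with $ug\in I$. By ad-nilpotence, $g^nu\in I$ for large $n$.
\end{coro}

\subsection{Annihilators of simple modules}

\begin{prop}\label{prop-prim}
The annihilator $I$ of a simple $\cL$-module $T$ of finite level $k$ equals $I_\tau$ for some $\tau$ of length $k$.
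\end{prop}

\ni{\it Proof.}\ \ Take $J$ and $\fp=\fp_\tau$ as in Proposition~\ref{prop-generic}.
Let $\Lambda\otimes\Lambda$ act on $U$ by left and right multiplication, and put $\fP=\fp\otimes\Lambda+\Lambda\otimes\fp$.
This is a minimal prime over $J\otimes\Lambda+\Lambda\otimes J$.
It suffices to find $a\notin\fP$ with $a\cdot I_\tau\subset I$.
Indeed, $\End_UT=\C$ by Dixmier's lemma. If $I_\tau\ne I$, then $I_\tau$ acts densely on $T$, so $a$ is zero in $\End\,T\otimes\End\,T$. This contradicts $a\notin\fP$.

Call a subspace of $U$ {\it $r$-bounded} if it lies in $I+U_r\Lambda_0$ for some finitely generated subalgebra $\Lambda_0\subset\Lambda$.
By Proposition~\ref{prop-growth}\,(2), $I_\tau$ is $r$-bounded for some $r$.
So it is enough to prove the following: if $X\subset I_\tau$ is $r$-bounded, then $a\cdot X$ is $(r-1)$-bounded for some $a\notin\fP$. Here $U_{-1}=0$.

Extend $\Phi_r$ to $\cB^{\otimes r}\otimes\Lambda$ by right multiplication. This space is a module over $\cC_r\otimes\Lambda$, whose points we write as $(\alpha,\beta,\chi)$.
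The ring $\Lambda\otimes\Lambda$ acts through $(\chi',\chi)$, where $\chi'=\chi+\delta_{\{1,\ldots,r\}}$.
The group $G=\fS_r\ltimes\{\pm1\}^r$ acts by permuting the factors and applying $-\sigma$, and it fixes $\chi$ and $\chi'$.
Let $\fa$ be the $G$-stable ideal generated by all $(\chi+\delta_S)(f)$, $f\in J$.
Modulo $I+U_{r-1}\Lambda$, the map $\Phi_r$ is $G$-invariant and is killed by $\fa$.
We shall use only finitely many elements of $\Lambda$, so all error terms will be $(r-1)$-bounded.

Consider a zero of $\fa$ lying over the generic point of $\fP$. Then $\chi=\sum_{j=1}^k\delta_{s_j}$ and $\chi'=\sum_{j=1}^k\delta_{s_j'}$,
where the $s_j,s_j'$ are algebraically independent. For each $i$, both $\chi+\delta_{\{i\}}$ and $\chi'-\delta_{\{i\}}$ have rank at most $k$.
If $\delta_{\{i\}}=0$, then $\alpha_i=\beta_i$ or both are zeros of $h_0$, so $\mu_i$ is a root of a fixed polynomial $b\ne0$ over $\C$.
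Otherwise the support of $\delta_{\{i\}}$ meets those of $\chi$ and $\chi'$, and the rank conditions force $\{\alpha_i,\beta_i^*\}=\{s_l',s_j^*\}$ for some $j,l$.
Since the $\delta_{\{i\}}$ add up to $\chi'-\chi$, exactly $k$ indices are of the second kind, and they use each $s_j$ and each $s_l'$ once.

{\bf Case 1.} Assume $r\ne k$. Then $\prod_ib(\mu_i)$ vanishes at all these zeros; there are none if $r<k$.
So $\fa$ contains $a\prod_ib(\mu_i)^n$ for some $n$ and some $a\notin\fP$. As $\prod_ib(\mu_i)$ is surjective on $\cB^{\otimes r}$, this $a$ works.

{\bf Case 2.} Assume $r=k$. Let $\fq$ be the kernel of the map from $\cC_k\otimes\Lambda$ onto the $\tau$-component of $\cC_k$ given by $\chi\mapsto\sum_i\delta_{\beta_i}$.
The zeros found above are $G$-conjugate to the generic point of $\fq$.
Locally at $\fq$, the ideal $\fa$ contains $\fP$, because $J\Lambda_\fp=\fp\Lambda_\fp$ by Proposition~\ref{prop-generic}.
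Also $\fP$ generates the maximal ideal at $\fq$, because $(\alpha,\beta)\mapsto\delta_{\{1,\ldots,k\}}$ has Jacobian of rank $2k$ at a general point.
The ideal $\fq_0=\fq\cap(\cC_k\otimes\Lambda_0)$ is finitely generated, so $c\,\fq_0\subset\fa$ for some $c\notin\fq$.

Let $\xi\in\cB^{\otimes k}\otimes\Lambda_0$ satisfy $\Phi_k(\xi)\in I_\tau+U_{k-1}\Lambda$. Put $\bar\xi=\sum_{\gamma\in G}\gamma\xi$ and $\mu=\mu_1\cdots\mu_k$.
Apply $\rho_\tau$, and then $\prod_i{\rm ad}\,x_i$. This kills every term in which some tensor slot receives no factor $\pi(w_i)$.
What remains is the image of $\mu\bar\xi$ modulo $\fq_0$, which must therefore vanish.
Hence $c\mu\bar\xi\in\fa(\cB^{\otimes k}\otimes\Lambda)$. Since $\mu\bar\xi$ is $G$-invariant, the same holds for $\gamma(c)\mu\bar\xi$, $\gamma\in G$.
The ideal generated by $\fa$ and all $\gamma(c)\mu$ has no zero over the generic point of $\fP$.
So it contains the image of some $a\notin\fP$, independent of $\xi$. As $a$ is $G$-invariant, this $a$ works.
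\QED

\section{Composition factors}

\subsection{The image of the enveloping algebra}

Fix $k$, and put $\cD=(\cA^{\otimes k})^{\fS_k}$ and $B=\rho_k(U)\subset\cD$.
The invariants of a finite group of outer automorphisms of a simple $\C$-algebra form a simple algebra \cite{Mo}.
Hence $\cD$ is a product of simple algebras, and each has centre $\C$ by Dixmier's lemma.
Call a series in $B[[\lambda]]$ a {\it field} if it is a finite sum of series $b\,\rho_k(\pi(ae^{\lambda t}a'P))\,b'$ with $b,b'\in B$ and $a,a'\in\cA$.
Put $e(\lambda)=\sum_ie^{\lambda t_i}$. We identify elements of $\Lambda$ with their images in $\cD$.

\begin{lemm}\label{lem-sandwich}
There is $f\in\cS_k$ such that $f\cD f\subset B$, and $fde(\lambda)d'f$ is a field for all $d,d'\in\cD$.
\end{lemm}

\ni{\it Proof.}\ \ The case $k=0$ is trivial, so let $k\ge1$.
The ring $\cO^{\otimes k}\otimes\cO^{\otimes k}$ acts on $\cB^{\otimes k}$ by left and right multiplication; we again use coordinates $\alpha_i,\beta_i$. Write $\Sym=\sum_{\gamma\in\fS_k}\gamma$.
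Expand $\rho_k\Phi_k(w_1\otimes\cdots\otimes w_k)$ according to the slot in which each $w_i$ or $-\sigma w_i$ is placed.
Let $c_1$ be the product of all $y(u)-y(u')$ with $u\in\{\alpha_i,\beta_i\}$, $u'\in\{\alpha_j,\beta_j\}$ and $i<j$.
It kills the terms with two factors in one slot. Hence
$$
\rho_k\Phi_k(c_1w)=\sum_{S}(-1)^{|S|}\Sym(\sigma_S(c_1w)),
$$
where $\sigma_S$ applies $\sigma$ in the positions $S$.
On the term $S$, left multiplication by $p_0$ has the same effect as multiplying $w$ by $h_S=\sum_{i\notin S}h_0(\alpha_i)-\sum_{i\in S}h_0(\beta_i)$.
Write $\prod_{S\ne\emptyset}(z-h_S)=\sum_jz^je_j$ and $c_2=\prod_{S\ne\emptyset}(h_\emptyset-h_S)$. Then
$$
\Sym(c_1c_2w)=\sum_jp_0^j\,\rho_k\Phi_k(c_1e_jw)\in B .
$$
Let $\mathcal Z=(\cO^{\otimes k})^{\fS_k}$, and let $a\in\mathcal Z\otimes\mathcal Z$ be the norm of $c_1c_2\prod_iq(\beta_i)$ under $\fS_k\times\fS_k$.
Then $a$ is not a zero divisor, and $a\cdot\cD\subset B$. The same formula shows that $a\cdot(de(\lambda)d')$ is a field.

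Write $a=\sum_sa_s'\otimes a_s''$. Let ev map $\mathcal Z$ to the centre of $\cD$, by evaluating each component of $\mathcal Z$ at a general point.
By the density theorem for the bimodule $\cD$, there are $d_j,d_j'\in\cD$ with $\sum_jd_jzd_j'={\rm ev}(z)$ for all $z=a_s''a_r'$. Then
$$
\sum_j(a\cdot(dd_j))(a\cdot d_j')=f_1df_2,\qquad f_1=\sum_sa_s'\,{\rm ev}(a_s''),\quad f_2=\sum_r{\rm ev}(a_r')\,a_r'' ,
$$
and $f_1f_2$ is not a zero divisor. This identity also holds with $de(\lambda)d'$ in place of $d$.
Finally, $\mathcal Z$ is finite over $\C[y_1,\ldots,y_k]^{\fS_k}$. So by \eqref{hankel}, some $f\in\cS_k$ is a multiple of $f_1f_2$ in $\mathcal Z$.
\QED

Put $\cP=Bf\cD$, $\cQ=\cD fB$ and $H=\cP\cQ$. Then $H$ is an ideal of $B$ containing $f^2$, and $\cQ\cP=\cD$. Fix an expression
\begin{equation}\label{unit}
1=\sum_sc_sf^2c_s',\qquad c_s,c_s'\in\cD.
\end{equation}

\begin{lemm}\label{lem-core}
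Let $M$ be a local $B$-module in which no non-zero vector is killed by $H$. Then $HM$ is a direct sum of modules $T(\nu)$ with $|\nu|=k$.
\end{lemm}

\ni{\it Proof.}\ \ The $\cD$-module $X=\cQ\otimes_BM$ is spanned by the vectors $df\otimes m$, and
$$
e(\lambda)df\otimes m=\sum_sc_sf\otimes\big(fc_s'e(\lambda)df\big)m
$$
is a polynomial in $\lambda$. So each $\xi\in X$ is killed by $\sum_it_i^j$ for all large $j$. The only common zero of these power sums is the origin.
Hence every $t_i$ is nilpotent on $\xi$ in $\cA^{\otimes k}\otimes_\cD X$. This module contains $X$, as we see by averaging over $\fS_k$.
Now $\cA/\cA t^m$ is a direct sum of copies of the $V_i$. So $\cA^{\otimes k}\otimes_\cD X$ is a direct sum of summands of $V^{\otimes k}$.
Each $T(\nu)\subset V^{\otimes k}$ is $\cD$-stable and simple, so $X$ is a direct sum of modules $T(\nu)$ with $|\nu|=k$. In particular, $f$ is injective on $X$, and $\cP X=HX=X$.

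Consider the surjections $\cP\otimes_\cD X\to HM$ and $\cP\otimes_\cD X\to X$. Both kernels are killed by $H$.
For the second one, this follows from $uu'\sum_iu_i\otimes\xi_i=u\otimes u'\sum_iu_i\xi_i$, where $u,u_i\in\cP$ and $u'\in\cQ$; the first is similar.
Neither target contains a non-zero vector killed by $H$. So the two kernels coincide, and $HM\cong X$.
\QED

\subsection{Local modules of finite level}

\begin{theo}\label{thm-filtration}
A local $\cL$-module $M$ of finite level has a finite filtration whose factors are direct sums of tensor modules.
\end{theo}

\ni{\it Proof.}\ \ By Proposition~\ref{prop-prim} and Lemma~\ref{lem-core}, a simple local module of level $j$ is some $T(\nu)$ with $|\nu|=j$.
We use induction on the level $k$ of $M$. Let $M'$ be the $\cS_k$-torsion of $M$, which is a submodule by ad-nilpotence.
By Corollary~\ref{cor-generic}\,(2), $M/M'$ is a $B$-module, and $f^2$ is injective on it.
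So Lemma~\ref{lem-core} applies to $H(M/M')$. The quotient of $M/M'$ by this submodule is killed by $f^2$, so it has level less than $k$.

It remains to show that $M'$ has level less than $k$. Its simple subquotients are torsion, so they are modules $T(\nu)$ with $|\nu|<k$.
Hence they are killed by the ideal $\mathfrak k=U\Theta_kU$. Note that $\rho_k(\mathfrak k)\supset f\cD f\Theta_kf\cD f=f\cD f$.
Put $c_0'=1$, and lift the elements $fc_i'f$ to $w_i\in U$, with $w_0=f^2$.
By \eqref{unit}, $fc_i'f=\sum_s(fc_i'c_sf)(fc_s'f)$. So there are $u_{is}\in\mathfrak k$ and, by Corollary~\ref{cor-generic}\,(2), an element $g\in\cS_k$ such that
$$
\Big(w_i-\sum_su_{is}w_s\Big)g\in\Ann\,M\quad\mbox{for all }i.
$$
For $m\in M'$, the finitely generated module $X=\sum_iUw_igm$ thus satisfies $X=\mathfrak kX$. It has no simple quotient, so it is zero.
Therefore $f^2g$ kills $M'$, and Corollary~\ref{cor-generic}\,(1) applies.
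\QED

\section{A completion of the annihilation algebra}

\subsection{Infinite matrices}

Put $\cK_j=x^j\cO[[x^{-1}]]^N$. The subspace $\cK_{-n}$ is isotropic and meets $V^\perp$ trivially for large $n$.
By linear algebra in $\cK_{-n}^\perp/\cK_{-n}$, we get a coloured decomposition
$$
\cK=V\oplus E\oplus V^\vee .
$$
Here $V^\vee\supset\cK_{-n}$ is isotropic and dual to $V$, and $E$ is identified with $(V\oplus V^\vee)^\perp$.
Let $v_1,v_2,\ldots$ be the monomial basis of $V$, ordered by degree, and define $\xi_l\in V^\vee$ by $\langle\xi_l,v_m\rangle=\delta_{lm}$.
Then $\xi_l\in\cK_{-\deg v_l+O(1)}$. Let $\Pi=\sum_i\Pi_i$ be the projection onto $V$, decomposed by colour.

We consider series $X=\sum_r\hbar^rX^{(r)}$ of colour-preserving operators on $\cK$.
Such a series has {\it weight} $\le n$ if $X^{(r)}\cK_j\subset\cK_{j+n}$ for all $r,j$.
Its {\it entries} are the matrix entries of the $X^{(r)}$ in the monomial basis. A sequence {\it converges} if its weights are bounded and each entry is eventually constant.
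Multiplication is continuous. Let $X^\dagger$ be the adjoint for \eqref{form}, combined with $\hbar\mapsto-\hbar$, and put
$$
\fg=\{X\mbox{ of finite weight}\mid X^\dagger=-X,\ \ X^{(0)}V^\perp\subset V\}.
$$
Write $k\otimes k'$ for the operator $l\mapsto\langle k',l\rangle k$. Let $k,k'$ have opposite colours and lie in $V$, in $E$, or in the span of the $\xi_l$. Put
$$
X_r(k,k')=\hbar^r\big(k\otimes k'+(-1)^r\e\,k'\otimes k\big)=(-1)^r\e\,X_r(k',k),
$$
where $r\ge1$ unless $k$ or $k'$ lies in $V$. These elements span a dense subalgebra $\fg_{\rm fin}\subset\fg$, with
\begin{equation}\label{bracket}
[X_r(k_1,k_2),X_s(k_3,k_4)]=\langle k_2,k_3\rangle X_{r+s}(k_1,k_4)+\cdots .
\end{equation}
The three omitted terms arise by reversing one or both pairs, with the signs $(-1)^r\e$ and $(-1)^s\e$.
For each colour, we have the continuous cocycle
$$
\omega_i(X,X')=\tr\big(\Pi_iX(1-\Pi)X'-\Pi_iX'(1-\Pi)X\big)\in\C[[\hbar]],
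$$
which equals $\tr\,\Pi_i[X,X']$ for operators of finite rank. Put $\omega=(\omega_i)$.

Let $D=xt$. Every element of $\Psi=\Mat_N(\cO((x^{-1})))[t]\supset\cA$ is a sum $\sum_{n\le n_0}x^nf_n(D)$.
Following \cite{KR}, we define a homomorphism $\varphi$ by $\varphi(x^nf(D))=x^nf(D+\hbar)$, that is, $\varphi(t)=t+\hbar/x$.
Then $\varphi(\sigma w)=\varphi(w)^\dagger$ for $w\in\cB$, and so $\varphi(\cL)\subset\fg$. Let $\cL_{\le n}$ consist of the elements of weight $\le n$.

Let $\Pi^0$ be the projection onto $V$ along $\cK_{-1}$, and $\omega^0$ the corresponding cocycle. Put
$$
\zeta^0\Big(\sum x^nf_n(D)\Big)=-\tr\,F(\hbar),\qquad\mbox{where } F(z+1)-F(z)=f_0(z),\ \ F(0)=0,
$$
the trace being taken in each colour. Then
\begin{equation}\label{zeta}
\zeta^0([u,u'])=\omega^0(\varphi u,\varphi u')-\omega^0(\varphi u,\varphi u')|_{\hbar=0}\qquad(u,u'\in\Psi).
\end{equation}
Indeed, if $u$ and $u'$ are homogeneous of weights $n\ge0$ and $-n$, and $uu'=G(D)$, then both sides equal $\sum_{j=0}^{n-1}\tr(G(j+\hbar)-G(j))$.
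The last term of \eqref{zeta} vanishes on $\cA$, and $\Pi-\Pi^0$ has finite rank.
So $\zeta_i(u)=\zeta_i^0(u)+\tr\,(\Pi_i-\Pi_i^0)\varphi(u)$ satisfies $\zeta([u,u'])=\omega(\varphi u,\varphi u')$ on $\cA$.

Let $\widehat\cL_n$ be the closure of $\{(\varphi u,\zeta u)\mid u\in\cL_{\le n}\}$, and put $\widehat\cL=\bigcup_n\widehat\cL_n$.
This is a Lie algebra with bracket $[(X,z),(X',z')]=([X,X'],\omega(X,X'))$. Limits in $\widehat\cL$ are always taken inside some $\widehat\cL_n$.

\begin{lemm}\label{lem-lift}
There is $n_0$ such that every $X\in\fg$ of weight $\le n$ has a lift in $\widehat\cL_{n+n_0}$.
\end{lemm}

\ni{\it Proof.}\ \ The constant term of $XP^{-1}$ preserves $V$. The algebra $\cA$ is spanned by the $x^mf(D)$ with $f(j)=0$ for the integers $0\le j<-m$.
By Hermite interpolation, $XP^{-1}$ is a limit of elements $\varphi(a)$, where $a\in\cA$ has weight $\le n+O(1)$. Then $\frac12\varphi(\pi(aP))$ tends to $X$.
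Since $\widehat\cL_{n+n_0}$ is linearly compact, its projection to $\fg$ is closed.
\QED

\subsection{Continuity of the action}

\begin{theo}\label{thm-cont}
Let $M$ be a local $\cL$-module of finite level. For all $m\in M$ and $n\in\Z$, the vector $um$, $u\in\cL_{\le n}$,
depends only on finitely many entries of $\varphi(u)$ and coefficients of $\zeta(u)$. Hence the action extends by continuity to $\widehat\cL$.
\end{theo}

\ni{\it Proof.}\ \ We first normalize $P$. We can write $P=g^*x^eg$, where $e=(1-\e)/2$ and $g$ is an invertible matrix over $\cO((x^{-1}))$.
With two colours, take $g=(P,1)$ in terms of the original matrix. With one colour, diagonalize the hermitian form $x^{-e}P$, and note that every even Laurent series is a norm.
Replace $\cL$ by $g\cL g^{-1}\subset\Psi$. This changes weights by a bounded amount.
On bounded weights, the old and new entries are finite combinations of each other, and by \eqref{zeta} the coefficients of $\zeta^0$ change by such combinations.
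So the statement is unaffected.

Now $\sigma(u)=x^{-e}u^*x^e$ respects the weight grading.
Truncating $g^{-1}x^c$ and $x^c(g^*x^e)^{-1}$ to polynomials, for a large $c$, we find matrices $\gamma_1,\gamma_2\in x^c(1+O(x^{-2}))$ with $\gamma_1\cA\gamma_2\subset\cB$.
Put $\iota(a)=\frac12\pi(\gamma_1a\gamma_2)\in\cL$. The graded algebra ${\rm gr}\,\cL$ for the weight filtration contains $\pi(x^c\cA x^c)$.
The weight $p$ part of $x^c\cA x^c$ consists of the $x^pf(D)$ with $f$ divisible by a fixed scalar polynomial with integer roots. Put $\ell=2c+1$.

{\bf Claim 1.} The algebra $\cL_{\le0}$ acts locally finitely, each $m\in M$ is killed by some $\cL_{\le-n}$, and all spaces $\cL_{\le n}m$ are finite-dimensional.

The last assertion follows once it is known for $n=-1$ and all $m$. Indeed, take $h=\iota(x)$, with leading term $x^\ell$.
The map ${\rm ad}\,x^\ell$ is surjective on the graded algebra of $\Psi$.
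So $[h,\cL_{\le n-\ell}]+\cL_{\le n-1}$ has finite codimension in $\cL_{\le n}$, and we can use induction on $n$.

Claim~1 holds for tensor modules. By Theorem~\ref{thm-filtration}, we may assume that it holds for $M'\subset M$ and for $M/M'$.
Let $W\subset M/M'$ be a finite-dimensional $\cL_{\le0}$-submodule, and $s:W\to M$ a linear section.
Consider the cocycle $\kappa:\cL_{\le0}\to\Hom(W,M')$, $\kappa(u)=us-su$.
The {\it order} of an element of $\Psi$ is its degree in $x$, and its {\it symbol} is its part of top order.
By locality, on the elements of order $\le4c$, the map $\kappa$ has finite rank and vanishes in all sufficiently negative weights.
The element $w=\iota(t^\ell x)$ has weight $0$ and symbol $t^\ell x^\ell$, and its two top orders are scalar.

Let $\cH$ be the $\cL_{\le0}$-module generated by $\kappa(w)$ and the values of $\kappa$ on elements of order $\le4c$. It is finite-dimensional.
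Let $\cH_j$ consist of the vectors killed by all products of elements of $\cL_{\le0}$ of total weight less than $-j$.
Then $\cH_j=0$ for $j<0$, and $\cL_{\le n}\cH_j\subset\cH_{j+n}$ for $n\le0$.
Also $\cH_j=\cH$ for large $j$, because $\cL_{\le-1}$ kills the composition factors of $\cH$ and some $\cL_{\le-n}$ kills $\cH$.
For a large $C$, we show by induction on the order that
\begin{equation}\label{kappa}
\kappa(\cL_{\le n})\subset\cH_{n+C}\qquad(n<0).
\end{equation}
This holds in orders $\le4c$. Let $u\in\cL_{\le n}$ have order $b>4c$ and symbol $\sum_at^ax^bB_a$, so that $b-a\le n$ in each term.
The element $u_a=\iota(t^{a-2c}x^{b-4c}B_a)$ lies in $\cL_{\le n}$ and has order less than $b$, and $[w,u_a]$ has symbol $\ell(b-a)t^ax^bB_a$.
So $u$ is a combination of the $[w,u_a]$ and an element of $\cL_{\le n}$ of smaller order.
Since $\kappa([w,u_a])=w\kappa(u_a)-u_a\kappa(w)$, we obtain \eqref{kappa}.

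By \eqref{kappa}, each $m\in M$ is killed by some $\cL_{\le-n}$, and $\cL_{\le-1}m$ is finite-dimensional. Hence all $\cL_{\le n}m$ are finite-dimensional.
Then $\kappa(\cL_{\le0})$ is finite-dimensional, which gives local finiteness. This proves Claim~1.

Call a functional on $\cL_{\le p}$ {\it tame} if there is $n$ with the following property: it is killed by a power of ${\rm ad}\,u$
whenever the weight zero part of $u\in\cL_{\le0}$ is a scalar polynomial $h(D)$ vanishing at all integers in $[-n,n]$.
For a given finite-dimensional $\cL_{\le0}$-submodule of $M$ and large $n$, such a $u$ acts nilpotently on it, by Theorem~\ref{thm-filtration}.
So the matrix coefficients $u\mapsto m^*(um)$, $m^*\in M^*$, are tame by Claim~1.
The entries are tame for the same reason, and so are the coefficients of $\zeta^0$, by \eqref{zeta}.

Let $\psi$ be a functional on $\cL_{\le p}$ that vanishes on $\cL_{\le p-1}$.
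It induces a functional on ${\rm gr}_p\cL$, which we extend to a functional $\bar\psi$ on all $x^pf(D)$, with $\bar\psi\circ\sigma=-\bar\psi$.

{\bf Claim 2.} If $p\ne0$ and $\psi$ is tame, then $\bar\psi$ is a finite combination of entries of weight $p$.

These entries are the Taylor coefficients of $f$ at integers. For large $n$, every scalar $h(D)$ with $\sigma h=-h$ that vanishes at the integers in $[-n,n]$ lies in ${\rm gr}_0\cL$.
It acts on $x^pf(D)$ as multiplication by $h(D+p)-h(D)$. Since $\sigma(D)=-D-1-e$, for each $s\notin\Z$ we can choose $h$ with $h(s+p)\ne h(s)$ in a given colour.
So powers of these multipliers generate an ideal with only integer roots. Hence $\bar\psi$ vanishes on the multiples of a non-zero polynomial with integer roots, and Claim~2 follows.

Now let $\psi$ be a matrix coefficient of $M$. It vanishes on $\cL_{\le p}$ for $p\ll0$.
We raise $p$ one step at a time, subtracting finite combinations of entries and coefficients of $\zeta^0$ so that $\psi$ vanishes on $\cL_{\le p}$.
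By Claim~2, this is possible for $p\ne0$.

Let $p=0$. Let $B'$ be a constant matrix and $j\ge2c$, with $\sigma(x^jB')=-x^jB'$. Lift $x^jB'$ to $u\in\cL_{\le j}$.
Then $\psi([u,\cdot\,])$ is a combination of matrix coefficients and entries on $\cL_{\le-j}$, and it vanishes on $\cL_{\le-j-1}$.
For constant matrices $B$, put $G_B(z)=\bar\psi(e^{zD}B)$. Claim~2, applied to this functional at $x^{-j}e^{zD}B$, gives
\begin{equation}\label{quasi}
G_{B'B}-e^{jz}G_{BB'}\in\mathcal R:=\C[z,e^{\pm z}].
\end{equation}
Take $B'=1$ and $j=\ell,\ell+2$. Then $(1-e^z)G_B\in\mathcal R$. So $G_B\equiv r_B(z)/(1-e^z)$ modulo $\mathcal R$, for a unique $r_B\in z\C[z]$.
The matrices $B'$ allowed for even and odd $j$ together span all constant matrices.
So \eqref{quasi} shows that $r_B$ depends only on the traces of $B$ in each colour.
Since $\zeta^0(e^{zD}B)=\tr\,B\cdot(e^{\hbar z}-1)/(1-e^z)$, the functional $\bar\psi$ is a finite combination of entries of weight $0$ and coefficients of $\zeta^0$, as required.

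Finally, $\cL_{\le n}m$ is finite-dimensional, so finitely many matrix coefficients determine $um$.
\QED

\section{The category of modules of finite growth}

\subsection{The module attached to a diagram module}\label{sec-wick}

For a diagram module $Y$, put
$$
F(Y)=\bigoplus_S\Big(Y(S)\otimes\bigotimes_{j\in S}V_{{\rm colour}(j)}\Big)_{{\rm Aut}\,S},
$$
where $S$ runs over the isomorphism classes of finite coloured sets. Thus $F(Y)$ is spanned by vectors of $Y(S)$ with a vector of $V$ attached to each element of $S$.

To $X_r(k,k')$ we assign a {\it path} from $k$ to $k'$. It is an alternating string of cups and caps with indices $(i_0i_1),(i_1i_2),\ldots,(i_{n-1}i_n)$, containing $r$ caps.
The string begins with a cup if $k\in V$ and with a cap otherwise, and it ends in the same way according to $k'$.
It is empty if $r=0$ and exactly one of $k,k'$ lies in $V$. The ends $i_0$ and $i_n$ carry the labels $k$ and $k'$.
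\begin{itemize}\parskip-2pt
\item An end labelled $v\in V$ is an {\it output}. It belongs to the resulting set, with $v$ attached.
\item An end labelled $e\in E$ is created by $\ob(e)$.
\item An end labelled $\xi\in V^\vee$ is an {\it input}. It is identified with an element of $S$, and $\langle\xi,\cdot\rangle$ is evaluated on the vector attached there.
\end{itemize}
We apply all $\ob$'s and cups before all caps, sum over the injective identifications of the inputs, and multiply by $\e$ if $k'\in V$.
A closed string with $r\ge1$ caps, whose cups have first index of colour $i$, defines an endomorphism $z_r^i$ of $Y$. It commutes with all operations. We put $z_0^i=0$.

Let $O(X_r(k,k'))$ be the operator on $F(Y)$ given by the path, averaged over the two orders of the $\ob$'s if $k,k'\in E$.
By \eqref{nilp}, it vanishes for large $r$. In bounded weight, only finitely many basic paths act non-trivially on a given vector.
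So $O$ extends continuously to $\fg$. For a family $a=(\sum_ra_r^i\hbar^r)_i$, put $z(a)=\sum a_r^iz_r^i$.

\begin{prop}\label{prop-wick}
The formula $u\mapsto O(\varphi u)+\frac12z(\zeta u)$ makes $F(Y)$ a local $\cL$-module of finite level.
\end{prop}

\ni{\it Proof.}\ \ A {\it word} is a collection of paths with a linear order on all their ends. We define its operator $W$ as above, with two additions.
The $\ob$'s are composed in the order of the word. We also sum over all ways of joining some inputs $\xi$ to outputs $v$ standing to their right,
each joining having the factor $\langle\xi,v\rangle$. Three rules hold.
\begin{itemize}\parskip-2pt
\item[(a)] Concatenation of words gives the product of operators. Indeed, an input of the left word is identified either with an output of the right word or with an old element.
The $\ob$'s and cups of the left word commute with the caps of the right word.
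\item[(b)] Reversing a path with $r$ caps multiplies $W$ by $(-1)^r\e$. This follows from $\ocup_{ij}=\e\ocup_{ji}$, $\ocap_{ij}=-\e\ocap_{ji}$, and the sign attached to a terminal output.
\item[(c)] If a terminal end $k$ and an initial end $k'$ are adjacent, then $W(\cdots kk'\cdots)-W(\cdots k'k\cdots)$ is $\langle k,k'\rangle$ times the operator of the word with these two ends joined.
For $k,k'\in E$, this is \eqref{bb}, and the ends are joined by a cup. For $(k,k')=(\xi,v)$, it holds by definition.
For $(k,k')=(v,\xi)$, it follows from $\langle v,\xi\rangle=-\e\langle\xi,v\rangle$. In all other cases both sides vanish.
\end{itemize}
For the path from $k$ to $k'$, put $\widehat O(X_r(k,k'))=\frac12(W(kk')+W(k'k))$. This is well defined on $\fg_{\rm fin}$ by (b).
By (c), $W(kk')$ and $W(k'k)$ differ by a central operator. So the commutator of two operators $\widehat O$ can be computed from the words $k_1k_2$ and $k_3k_4$, or from $k_2k_1$ and $k_4k_3$.
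In each computation, move the two letters of the first word across the second word, one at a time, using (a)--(c).
Both give the four paths in \eqref{bracket}, with the same coefficients, and with the two remaining ends in opposite orders.
Averaging shows that $\widehat O$ is a Lie homomorphism.

By definition, $\widehat O(X)=O(X)+\frac12z\big((\tr\,\Pi_iX)_i\big)$. Hence
$$
[O(X),O(X')]=O([X,X'])+\tfrac12z(\omega(X,X'))
$$
on $\fg_{\rm fin}$, and by continuity on $\fg$. So the formula defines an action of $\cL$.
Each vector is killed by some $\cL_{\le-n}$, so the action is local.
By \eqref{nilp}, $Y$ has a finite filtration on whose factors all operations vanish.
The corresponding factors of $F(Y)$ are direct sums of modules $T(\nu)$ with $|\nu|$ bounded. So $F(Y)$ is killed by a power of some $\Theta_l$.
\QED

\subsection{Proof of the Main Theorem}

\begin{theo}\label{thm-equiv}
The functor $F$ is an equivalence from diagram modules to local $\cL$-modules of finite level.
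\end{theo}

\ni{\it Proof.}\ \ Let $M$ be local of finite level. By Theorem~\ref{thm-cont}, it is a continuous $\widehat\cL$-module.
For $v_i,v_j$ of the same colour, put $e_{ij}=X_0(v_i,\xi_j)$. These span the finitary Lie algebra $\gl(V)=\bigoplus\gl(V_i)$, and $\omega(e_{ij},\cdot)=0$.
By Lemma~\ref{lem-lift}, $([e_{ij},X],0)\in\widehat\cL$ for all $X\in\fg$.
So $(X,0)\in\widehat\cL$ whenever $X$ is a $\gl(V)$-weight vector of non-zero weight.
Also $(e_{ii},0)=\lim_l(e_{ii}-e_{ll},0)\in\widehat\cL$, since $e_{ii}-e_{ll}$ is a telescoping sum of commutators of elements of bounded weight.
We write $X$ for $(X,0)$ in these cases.

By Theorem~\ref{thm-filtration}, every finite-dimensional $\gl_n\subset\gl(V)$ acts locally finitely on $M$.
On a given vector, $e_{ll}$ vanishes for large $l$, so $e_{ii}$ acts like the semisimple element $e_{ii}-e_{ll}$.
Thus $M$ is a weight module, and its weights are those of tensor modules with $|\nu|$ bounded. In other words, $M$ is a polynomial representation of $\gl(V)$ of bounded degree.

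For a finite set $S$ of basis indices, let $Y(S)$ be the weight space on which $e_{ii}$ is $1$ for $i\in S$ and $0$ otherwise.
Permutation matrices make $Y$ a functor, and $M\cong F(Y)$ over $\gl(V)$ by Schur--Weyl duality. On these weight spaces put
\begin{equation}\label{operations}
\ob_i(e)=X_0(v_i,e),\qquad \ocup_{ij}=\e X_0(v_i,v_j),\qquad \ocap_{ij}=X_1(\xi_i,\xi_j).
\end{equation}
The cocycle $\omega$ vanishes on pairs with disjoint indices. So \eqref{bracket} shows that $Y$ is a diagram module.
Applied to the module of Proposition~\ref{prop-wick}, this construction returns the diagram module we started with.
It remains to show that the functor $M\mapsto Y$ is fully faithful.

Morphisms of the underlying functors correspond to $\gl(V)$-maps $f:M\to M'$. Suppose that $f$ commutes with \eqref{operations}.
The elements $X_0(v,e)$, $X_0(v,v')$ and $X_1(\xi,\xi')$ define equivariant maps from $V\otimes M$ and $V^{\otimes2}\otimes M$ to $M$, and from $M$ to $V^{\otimes2}\otimes M$.
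Maps of polynomial representations are determined by the multilinear weight spaces. So $f$ commutes with all $X_0(v,k)$ and all $X_1(\xi,\xi')$.

Let $\mathfrak k\subset\widehat\cL$ be the closed subalgebra of elements that commute with $f$.
As $l\to\infty$, the commutator of lifts of $X_r(k,\xi_l)$ and $X_s(v_l,k')$ converges to a lift of $X_{r+s}(k,k')$.
Indeed, by \eqref{bracket} it differs from this element by a fixed multiple of $X_{r+s}(v_l,\xi_l)$, and its central component is constant.
It stays in a fixed $\widehat\cL_n$ by Lemma~\ref{lem-lift}, since the weights of the two factors have bounded sum.
We thus find in $\mathfrak k$ lifts of all $X_1(\xi,k')$, then of all $X_1(k,k')$, and then of all $X_r(k,k')$.
Commutators do not depend on the choice of lifts. So by continuity $\mathfrak k\supset[\cL,\cL]=\cL$, and $f$ is an $\cL$-map.
\QED

\ni{\it Proof of the Main Theorem.}\ \ We first describe the possible operators $\partial$ on $F(Y)$.
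Write the operator $x$ on $\cK$ as $x^\circ+x_E$, where $x_E$ is its block from $E$ to $E$. Then $x^\circ\in\fg$, and we fix a lift $\hat x\in\widehat\cL$ of $x^\circ$.
The derivation ${\rm ad}\,x$ of $\cL$ extends continuously to $\widehat\cL$, and ${\rm ad}\,x-{\rm ad}\,\hat x$ sends $(X,z)$ to $([x_E,X],0)$.
So $\partial$ defines a conformal module if and only if $\theta=\partial-\hat x$ satisfies
$$
[\theta,(X,z)]=([x_E,X],0)\qquad\mbox{on }F(Y).
$$
The elements satisfying this identity form a closed subalgebra. By the last two paragraphs of the preceding proof, it suffices to impose it on $\gl(V)$ and on \eqref{operations}.
There it says exactly that $\theta$ comes from a shift of $Y$. Hence conformal modules of finite level are equivalent to pairs $(Y,\theta)$.

A module of finite growth has finite level by Proposition~\ref{prop-growth}. The equivalence preserves finite generation.
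By \eqref{nilp}, the operations and bijections act on $Y$ through a finite-dimensional algebra, which $\theta$ normalizes.
So $(Y,\theta)$ is finitely generated if and only if each $Y(S)$ is finitely generated over $\C[\theta]$.
Conversely, such a pair is generated by a diagram submodule $Y_0$ with finite-dimensional spaces.
The $\cL$-module $F(Y_0)$ has finite length. Its filtration by total degree in $x$ has polynomial growth, and $F_nU$ raises this degree by $O(n)$.
So $F(Y)=\C[\partial]F(Y_0)$ has finite growth. This proves (1).

By \eqref{nilp}, the images of the operations span a proper subobject of any non-zero $Y$, and it is stable under every shift.
So all operations vanish on a simple object, with or without a shift.
When they vanish, $F(Y)=\bigoplus_\nu T(\nu)\otimes Y_\nu$, where the multiplicity spaces $Y_\nu$ are arbitrary $\C[\theta]$-modules. This proves (2).
\QED

\subsection{Consequences}

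The proof shows that the irreducible conformal modules of finite growth are the $T(\nu)$ with $\partial=\sum_ix_i+\theta$, $\theta\in\C$.
For the graded modules treated in \cite{BKL2}, this is the list found there.

\begin{coro}\label{cor-ext}
Let $R=\gc_N$. The space of local extensions of $T(\nu)$ by $T(\nu')$ over the annihilation algebra is one-dimensional
if one of $\nu,\nu'$ is obtained from the other by adding a box to each of its two partitions. Otherwise it is zero.
\end{coro}

\ni{\it Proof.}\ \ Such an extension has finite level. In a diagram module of length two, all products of two operations vanish, so there are no relations to check.
An extension is thus given by a cup or a cap, that is, by an $\fS_a\times\fS_b$-map to or from an irreducible $\fS_{a+1}\times\fS_{b+1}$-module.
Now use the branching rule.
\QED

\begin{exam}\rm
Let $R=\gc_N$, and let $Y$ be supported on $\emptyset$ and on the set with one element of each colour. The only relation is $\ocup\ocap=0$.
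This is the quiver with relation of the principal block of the category $\cO$ for $\mathfrak{sl}_2$, so there are five indecomposable modules over the annihilation algebra.
Two are the trivial module and $V_1\otimes V_2\cong\gc_N$. The one with $\ocap\ne0$ and $\ocup=0$ is the central extension of $\gc_N$ that underlies $W_{1+\infty}$.
The other two have $\ocup\ne0$, and one of them is uniserial with factors $\C$, $\gc_N$, $\C$.
\end{exam}

\begin{coro}\label{cor-finite}
Let $R$ be any classical algebra. Finite conformal $R$-modules correspond to the pairs $(Y,\theta)$ of the Main Theorem
such that $Y(S)=0$ for $|S|\ge2$ and $Y(S)$ is finite-dimensional for $|S|=1$.
Thus they are given by a finitely generated $\C[\theta]$-module $Y(\emptyset)$, a finite-dimensional $\C[\theta]$-module $Y(\{i\})$ for each colour,
and arbitrary maps $\ob_i(e)$, linear in $e$, with $[\theta,\ob_i(e)]=\ob_i(xe)$.
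Such a module is semisimple if and only if $\ob=0$ and $\theta$ is diagonalizable.
\end{coro}

\ni{\it Proof.}\ \ If $M$ is finite, then $\Lambda$ acts through a commutative subalgebra of the finite $\C[\partial]$-algebra $\End_{\C[\partial]}M$.
So it does not act faithfully, and $M$ has finite level by Lemma~\ref{lem-level}. Hence $M=F(Y)$.
By \eqref{nilp}, it has a finite filtration by conformal submodules, with factors $T(\nu)\otimes Y_\nu$ on which $\partial=\sum_ix_i+\theta$.
A non-zero factor is finite exactly when $|\nu|=0$ and $Y_\nu$ is finitely generated, or $|\nu|=1$ and $Y_\nu$ is finite-dimensional.
\QED

For $\gc_N$ we have $E=0$, and Corollary~\ref{cor-finite} reduces to the description of finite modules in \cite{K2}.

\section{Open problems}

We close with two questions.

{\rm (I)} \ Detect cups and caps by Virasoro elements.

By \cite{SX}, two canonical Virasoro elements suffice to test the semisimplicity of a finite module over $\gc_N$.
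For modules of finite growth, we do not know whether the operations $\ocup$ and $\ocap$ can always be detected on the conformal subalgebra that these two elements generate.

{\rm (II)} \ Determine the representation type.

The Main Theorem reduces the classification of modules of finite growth to linear algebra, but it does not list the indecomposable objects.
By \eqref{nilp}, the diagram modules supported on sets of size at most $n$ are the modules over a finite-dimensional algebra.
Which blocks of these algebras are of finite, tame or wild type?

\end{document}
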